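\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\newtheorem{rem}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bT}{\overline{T}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Spec}{Spec}
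\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Supports of idempotents and multiplicative splittings of equivariant ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We show that a primitive idempotent of any $G$-Tambara functor has, up to conjugacy, a unique minimal subgroup on which it does not vanish, and we classify primitive idempotents in these terms. This subgroup alone determines which norms survive on the corresponding summand. We thereby solve, for every $G$-$E_\infty$ ring spectrum, a problem that B\"ohme solved for the sphere and for topological $K$-theory. The same answer holds for the localization at any prime ideal. Finally, we determine exactly the indexing systems for which the analogous description of the summands is valid for all incomplete Tambara functors. They include the indexing systems of all little disks operads.
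\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to classify the primitive idempotents of a Tambara functor for a finite group $G$, see \S\ref{intro idempotents}. The second is to find the equivariant commutative ring structures on the idempotent summands of an arbitrary $G$-$E_\infty$ ring spectrum, see \S\ref{intro norms} and \S\ref{intro incomplete}.

We first recall the background. A $G$-$E_\infty$ ring spectrum $R$ has Hill--Hopkins--Ravenel norm maps \cite{HHR}
\[ N_K^H\colon \bigwedge_{H/K}\Res^G_K R\longrightarrow \Res^G_H R \qquad (K\le H\le G), \]
which make $\upi_0R$ a Tambara functor \cite{Brun,Tambara}. Inverting homotopy classes may destroy some of them. What remains is an algebra over one of the $N_\infty$ operads of Blumberg and Hill \cite{BH15}. Work of Hill and Hopkins \cite{HH}, extended in \cite{BH18,GW,MSZ}, reduces the survival of a norm to a divisibility relation in the homotopy ring, but does not say when that relation holds. For the \emph{blocks} of $R$, that is, the summands $R[e^{-1}]$ cut out by primitive idempotents $e\in\pi_0^GR$, B\"ohme posed the following.

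\begin{problem}[{\cite[Problem~1.1]{B2}}]\label{problem}
For which $K\le H\le G$ does $N_K^H$ descend to the block $R[e^{-1}]$, as a map of spectra or as an operation on $\pi_0$?
\end{problem}

He solved it for the sphere in \cite{B1}, and for $KU_G$ and $KO_G$ in \cite{B2}, in each case localized at any set $P$ of primes. The first solution rests on Dress' description \cite{Dress} of the idempotents of the Burnside ring $A(G)_{(P)}$. The second rests on a proof that all idempotents of the representation ring $RU(G)_{(P)}$ come from $A(G)_{(P)}$. We know of no solution beyond these two families.

Here we solve Problem~\ref{problem} for all $R$. No finiteness hypothesis is needed, and $e$ need not come from the Burnside ring.

\subsection{Primitive idempotents in Tambara functors}\label{intro idempotents}
Let $T$ be a Tambara functor. We write $T(H)$ for $T(G/H)$ and $a|_H$ for the restriction of $a$ to $H$. A \emph{support} of an idempotent $e\in T(G)$ is a subgroup $L$ that is minimal subject to $e|_L\neq0$. An element of $T(L)$ is \emph{cuspidal} if it restricts to zero on every proper subgroup of $L$. A \emph{cuspidal pair} $(L,c)$ consists of a subgroup $L\le G$ and a cuspidal primitive idempotent $c\in T(L)$.

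\begin{thm}\label{thm A}
Let $T$ be a Tambara functor and $e\in T(G)$ a primitive idempotent. The supports of $e$ form one conjugacy class. The cuspidal pairs $(L,c)$ with $c\cdot e|_L=c$ also form one conjugacy class, which determines $e$, and each such $L$ is a support of $e$.

If $T(G)$ has finitely many idempotents, for instance if it is Noetherian, this is a bijection between the primitive idempotents of $T(G)$ and the conjugacy classes of cuspidal pairs.
\end{thm}

Corollary~\ref{cuspidal components} identifies the cuspidal pairs with certain components of the spectra of the Brauer quotients of $T$. Dress' theorem and \cite[Thm.~1.2]{B2} follow in a few lines each (Examples~\ref{ex burnside} and~\ref{ex RU}).

There is a parallel notion for a prime ideal $\fP\subset T(G)$. A \emph{support} of $\fP$ is a minimal subgroup $L$ such that $\fP$ is the preimage of a prime of $T(L)$. It too is unique up to conjugacy (Proposition~\ref{prime support}).

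\begin{rem}
For representation rings, the support of a prime was introduced by Segal \cite{Segal}. The origin of a species of the modular representation ring, which Benson and Parker \cite{BP} study using tensor induction, is a close relative. Wisdom \cite{Wisdom} uses norms of idempotents in the bottom level $T(1)$ to decompose $T$ into a product of Tambara functors. Our concern is with the idempotents of $T(G)$, whose summands are usually not Tambara functors.
\end{rem}

\subsection{Multiplicativity of idempotent summands}\label{intro norms}
Our main result says that the support decides everything.

\begin{thm}\label{thm B}
Let $R$ be a $G$-$E_\infty$ ring spectrum. Let $R'$ be either the block $R[e^{-1}]$ of a primitive idempotent $e\in\pi_0^GR$, or the localization $R_\fP$ at a prime ideal $\fP\subset\pi_0^GR$. Let $L$ be a support of $e$ or of $\fP$, respectively. For $K\le H\le G$, the following are equivalent:
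\begin{enumerate}[(a)]
\item The norm map $N_K^H$ of $R$ descends to the $G$-spectrum $R'$.
\item The norm $N_K^H\colon\pi_0^KR\to\pi_0^HR$ descends to a multiplicative map $\pi_0^KR'\to\pi_0^HR'$.
\item $K$ contains every $G$-conjugate of $L$ that is contained in $H$.
\end{enumerate}
The orbits $H/K$ that satisfy (c) define an indexing system $\cI_L$. If the indexing system of an $N_\infty$ operad $\cO$ is contained in $\cI_L$, then $R\to R'$ is a localization of $\cO$-algebras. If it is not, then the $G$-spectrum $R'$ has no $\cO$-algebra structure at all.
\end{thm}

Condition (c) and the systems $\cI_L$ are those that B\"ohme found for the sphere \cite{B1}. The point is that no other pattern ever occurs. By contrast, every indexing system arises from some non-primitive idempotent (Remark~\ref{nonprimitive}). The equivalence of (b) and (c) holds for every Tambara functor (Theorem~\ref{alg main}).

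Taking for $R$ the $P$-local sphere or $P$-local $K$-theory recovers \cite[Thm.~1.5]{B2}. The $K$-theory of a finite $G$-complex, whose idempotents generally do not come from the sphere, is worked out in Example~\ref{ex KX}.

\begin{cor}
In Theorem~\ref{thm B}, $R'$ is a $G$-$E_\infty$ ring spectrum if and only if its underlying non-equivariant spectrum is not contractible.
\end{cor}

\subsection{Incomplete systems of norms}\label{intro incomplete}
Suppose now that $T$ has norms only for the admissible orbits of an indexing system $\cI$. A primitive idempotent $e$ may then have several conjugacy classes of supports. For $N_K^H$ to descend to $T[e^{-1}]$, it is still necessary that $K$ contain every support of $e$ that lies in $H$. Call $\cI$ \emph{rigid} if this condition is also sufficient, for all $\cI$-Tambara functors $T$, all primitive idempotents $e\in T(G)$ and all admissible $H/K$.

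\begin{thm}\label{thm C}
An indexing system is rigid if and only if it satisfies the group-theoretic conditions \textup{(R1)} and \textup{(R2)} of Definition~\ref{R1R2}. Every disk-like indexing system is rigid, in particular that of the little disks operad of any $G$-universe. If $G$ is nilpotent, the rigid indexing systems are exactly the disk-like ones.
\end{thm}

This solves Problem~\ref{problem} for algebras over any $N_\infty$ operad with rigid indexing system (Corollary~\ref{htpy incomplete}). The examples that prove the necessity of (R1) and (R2) are incomplete Tambara functors; we do not discuss their realization by ring spectra.

\subsection{Organization}
Theorem~\ref{thm A} is proved in \S\ref{sec idempotents}. The algebraic part of Theorem~\ref{thm B} and all of Theorem~\ref{thm C} are proved in \S\ref{sec algebra}. We pass to spectra in \S\ref{sec homotopy}.

\section{Idempotent elements in Tambara functors}\label{sec idempotents}

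In \S\ref{sub green} we describe the idempotents of a Green functor. We bring in norms in \S\ref{sub supports} to prove Theorem~\ref{thm A}, and treat prime ideals in \S\ref{sub primes}.

All rings and Green functors are commutative. Idempotents form a Boolean algebra, in which $d\le e$ means $de=d$ and the primitive idempotents are the atoms. Conjugation is written ${}^gH$ and ${}^ga$.

\subsection{Idempotents in Green functors}\label{sub green}
Let $T$ be a Green functor. The \emph{Brauer quotient} $\bT(J)$ is the quotient of $T(J)$ by the ideal of transfers from proper subgroups. For $J\le H$, let $\phi^J\colon T(H)\to\bT(J)$ be restriction followed by projection.

A \emph{point} of $T$ is a pair $(J,\fp)$, where $\fp$ is a prime of $T(J)$ containing all proper transfers. The points form the $G$-space $\coprod_{J\le G}\Spec\bT(J)$. The next lemma goes back to Th\'evenaz \cite{Thevenaz}.

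\begin{lemma}\label{detect}
If $z\in T(H)$ satisfies $\phi^J(z)=0$ for all $J\le H$, then $z$ is nilpotent. Hence for every non-zero idempotent $d\in T(H)$ there is a point $(J,\fp)$ with $J\le H$ and $d|_J\notin\fp$.
\end{lemma}

\begin{proof}
By induction on $H$, some power $z^m$ is cuspidal. Since $z$ is a sum of proper transfers, Frobenius reciprocity gives $z^{m+1}=0$. For the second claim, note that an idempotent of $\bT(J)$ lying in every prime is zero.
\end{proof}

A \emph{step} is a normal inclusion $J\lhd J'$ of prime index. Let $x=(J,\fp)$ be a point and $J\lhd J'$ a step of index $p$. Suppose that
\begin{equation}\label{inertia}
p\in\fp\qquad\text{and}\qquad {}^ha\equiv a \bmod \fp\quad\text{for all } a\in T(J),\ h\in J'.
\end{equation}
Let $\fp'\subset T(J')$ be the preimage of $\fp$. Then $x'=(J',\fp')$ is again a point. Indeed, for $M<J'$ the element $(\tr_M^{J'}a)|_J$ is a sum of proper transfers if $M\ne J$, and is congruent to $pa$ modulo $\fp$ if $M=J$. We call $(x,x')$ an \emph{edge}, with \emph{upper end} $x'$.

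Call a set of points \emph{stable} if it is open, closed and $G$-invariant, and contains either both or neither of the ends of each edge. The following extends Dress' description \cite{Dress} of the components of $\Spec A(G)$.

\begin{thm}\label{green dress}
The assignment $e\mapsto D(e)=\{(J,\fp) : e|_J\notin\fp\}$ is an isomorphism from the Boolean algebra of idempotents of $T(G)$ to that of stable sets of points.
\end{thm}

\begin{proof}
It is clearly a well-defined homomorphism, and it is injective by Lemma~\ref{detect}. Let $D$ be stable, and let $\epsilon_J\in\bT(J)$ be the idempotent defined by $D\cap\Spec\bT(J)$. For $n\ge1$ choose $f_n\in\Z[t]$ with $f_n\equiv0 \bmod t^n$ and $f_n\equiv1\bmod (t-1)^n$. Then $f_n(\epsilon+b)\equiv\epsilon \bmod b^n$ for any idempotent $\epsilon$ and any element $b$ of a ring.

We construct $a\in T(G)$ with $\phi^J(a)=\epsilon_J$ for all $J$, treating the conjugacy classes of subgroups in order of non-increasing size. Suppose that $a$ has the required image at all classes preceding that of $J$. Put
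\[ W=N_G(J)/J,\qquad B=\bT(J),\qquad b=\phi^J(a)-\epsilon_J\in B^W. \]
The elements $\sum_{w\in W}wu$ with $u\in B$ form an ideal $\mathfrak t$ of $B^W$. We claim that $b$ is nilpotent modulo $\mathfrak t$.

As $B$ is integral over $B^W$, it suffices to show that $b$ lies in each prime $\fp$ of $B$ containing $\mathfrak t$. Let $I\le W$ consist of the elements $w$ with $wu\equiv u \bmod\fp$ for all $u$. The ring maps $u\mapsto wu \bmod \fp$ from $B$ to the residue field of $\fp$ sum to zero, and each occurs $|I|$ times. By the linear independence of characters, the residue field has a characteristic $p$ dividing $|I|$. A subgroup $J'/J\le I$ of order $p$ gives an edge from $(J,\fp)$ to a point $(J',\fp')$. Let $\delta=1$ if its ends lie in $D$, and $\delta=0$ otherwise. Since $\phi^{J'}(a)=\epsilon_{J'}$, we have $a|_{J'}\equiv\delta\bmod\fp'$. So both $\phi^J(a)$ and $\epsilon_J$ are congruent to $\delta$ modulo $\fp$, which proves the claim.

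If $b^n\in\mathfrak t$, then $\phi^J(f_n(a))-\epsilon_J\in\mathfrak t$. By the double coset formula this difference equals $\phi^J(\tr_J^Gu)$ for some $u\in T(J)$. Replace $a$ by $f_n(a)-\tr_J^Gu$. The image at $J$ is now correct. The images at the preceding classes are unchanged, since none of them is subconjugate to $J$.

At the end of this process, $(a^2-a)^n=0$ for some $n$ by Lemma~\ref{detect}. Then $f_n(a)$ is an idempotent with $D(f_n(a))=D$.
\end{proof}

Applying the theorem and Lemma~\ref{detect} to a subgroup $L$ in place of $G$ gives:

\begin{cor}\label{cuspidal components}
The cuspidal primitive idempotents of $T(L)$ correspond bijectively to the non-empty, connected, open and closed subsets of $\Spec\bT(L)$ that contain no upper end of an edge. \qed
\end{cor}

\subsection{Supports of primitive idempotents}\label{sub supports}
For the rest of this section $T$ is a Tambara functor. Its norms are multiplicative, preserve $0$ and $1$, and satisfy
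\begin{equation}\label{dcf}
(N_K^Ha)|_J=\prod_{JhK\in J\backslash H/K}N^J_{J\cap{}^hK}\bigl(({}^ha)|_{J\cap{}^hK}\bigr)\qquad (J,K\le H).
\end{equation}
For an idempotent $c\in T(J)$, define the idempotent $\hat c=1-N_J^G(1-c)\in T(G)$.

\begin{lemma}\label{key}
Let $c\in T(J)$ be a non-zero cuspidal idempotent.
\begin{enumerate}[(i)]
\item $\hat c|_M=0$ unless $M$ contains a conjugate of $J$.
\item $\hat c|_J=\bigvee_{g\in N_G(J)}{}^gc$.
\item If $e\in T(G)$ is a primitive idempotent and $c\le e|_J$, then $e\le\hat c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In formula \eqref{dcf} for $N_J^G(1-c)|_M$, the factor indexed by $g$ equals $1$ unless ${}^gJ\le M$, because $c$ is cuspidal. This gives (i) and (ii). In (iii) we have $c\le(e\hat c)|_J$, so $e\hat c\ne0$, and $e$ is an atom.
\end{proof}

\begin{prop}\label{support}
Let $L$ be a support of a primitive idempotent $e\in T(G)$.
\begin{enumerate}[(i)]
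\item $e|_M\neq0$ if and only if $M$ contains a conjugate of $L$.
\item If $c\le e|_J$ is a non-zero cuspidal idempotent, then $J$ is conjugate to $L$.
\item $e|_L$ is the sum of a single $N_G(L)$-orbit of cuspidal primitive idempotents.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The idempotent $c=e|_L$ is cuspidal, so $e\le\hat c$, and Lemma~\ref{key}(i) applies. The converse is clear.

(ii) We have $e\le\hat c$, so $\hat c|_L\ne0$ and $L$ contains a conjugate of $J$. By (i), $J$ contains a conjugate of $L$.

(iii) Every non-zero idempotent $c\le e|_L$ is cuspidal, and $e|_L=\bigvee_{g\in N_G(L)}{}^gc$ by Lemma~\ref{key}. Hence $N_G(L)$ acts transitively on the atoms of any finite $N_G(L)$-invariant Boolean algebra of idempotents with top element $e|_L$. Such an algebra therefore has at most $|G|$ atoms. Every finite set of idempotents below $e|_L$ lies in such an algebra. So there are only finitely many idempotents below $e|_L$, and the claim follows.
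\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
Proposition~\ref{support} shows that the supports of $e$ are conjugate, and that the cuspidal pairs with $c\le e|_L$ form one conjugacy class, with $L$ a support. Distinct primitive idempotents are orthogonal, so no cuspidal pair lies below two of them. If $T(G)$ has finitely many idempotents, then $1$ is a sum of primitive ones. Every cuspidal pair then lies below one of these.
\end{proof}

\begin{example}\label{ex burnside}
For $T=A(-)_{(P)}$, counting fixed points identifies $\bT(L)$ with $\Z_{(P)}$. The prime $(p)$, for $p\in P$, is the upper end of an edge exactly when $L$ has a normal subgroup of index $p$. So $L$ carries one cuspidal pair if it is $P$-perfect, and none otherwise. Theorem~\ref{thm A} becomes Dress' theorem.
\end{example}

\begin{example}\label{ex RU}
Let $T$ be $RU(-)_{(P)}$ or $RO(-)_{(P)}$. The character $\chi$ of a non-zero cuspidal idempotent of $T(L)$ takes values in $\{0,1\}$ and vanishes on the elements that do not generate $L$. So $L$ is cyclic, and by Galois invariance $\chi$ is the indicator function of the generators.

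If some $p\in P$ divided $|L|$, a generator $g$ would give $1=\chi(g)^p\equiv\chi(g^p)=0$ modulo $p$ in $\Z_{(P)}[\zeta_{|L|}]$, which is false. If $|L|$ is prime to $P$, this indicator function does occur, since it comes from $A(L)_{(P)}$.

Thus the primitive idempotents of $T(G)$ correspond to the conjugacy classes of cyclic subgroups $C$ of order prime to $P$. The images of Dress' idempotents $e_C$ are that many non-zero orthogonal idempotents, so they are the primitive ones. This is \cite[Thm.~1.2]{B2}.
\end{example}

\begin{rem}
Supports need not be unique for compact Lie groups. Let $G=S^1\times C_2$ and let $\sigma$ be the sign representation. The idempotent $(1-\sigma)/2\in RU(G)\otimes\Q$ is primitive, and each of the cyclic groups generated by $(\zeta_{2^k},-1)$, $k\geq1$, is a support.
\end{rem}

\subsection{Supports of prime ideals}\label{sub primes}
For primes, the idempotent $\hat c$ is replaced by a characteristic polynomial. Its coefficients are mixed transfers of the kind used by Fulton and MacPherson \cite{FM}. For modular representation rings, the integrality statement below is in \cite{BP}.

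\begin{lemma}\label{charpoly}
Let $J\le G$ have index $n$, and let $a\in T(J)$. There is a monic $f\in T(G)[t]$ of degree $n$ such that $a$ is a root of $f|_J$. In particular, $T(J)$ is integral over $T(G)$. If $a$ is cuspidal, then $f|_M=t^n$ whenever $M$ contains no conjugate of $J$.
\end{lemma}

\begin{proof}
Let $X$ be a finite $G$-set and $\binom Xk$ its set of $k$-element subsets. For $a\in T(X)$, define $\sigma_k(a)\in T(G)$ by restriction, norm and transfer along
\[ X\longleftarrow\Bigl\{(U,u) : u\in U\in\tbinom Xk\Bigr\}\longrightarrow\tbinom Xk\longrightarrow * . \]
Put $f_{X,a}=\sum_k(-1)^k\sigma_k(a)\,t^{|X|-k}$. This polynomial is monic, and its formation commutes with restriction to subgroups. It equals $t^{|X|}$ if $a=0$, and $t-a$ if $X$ is a point. The decomposition $\binom{X\sqcup Y}k=\coprod_{i+j=k}\binom Xi\times\binom Yj$ gives $f_{X\sqcup Y,(a,b)}=f_{X,a}\,f_{Y,b}$.

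Take $X=G/J$ and $f=f_{X,a}$. The identity coset is a $J$-fixed point at which $a$ has the component $a$, so $t-a$ divides $f|_J$. The components of $a$ on the $M$-orbits of $X$ are the elements $({}^ga)|_{M\cap{}^gJ}$. They all vanish under the last hypothesis.
\end{proof}

Say that a prime of $T(H)$ \emph{comes from} $J\le H$ if it is the preimage of a prime of $T(J)$. By integrality and lying over, this happens exactly when it contains the kernel of $T(H)\to T(J)$.

\begin{prop}\label{prime support}
Let $L$ be a support of a prime $\fP\subset T(G)$. Every prime $\fQ\subset T(H)$ lying over $\fP$ comes from a subgroup of $H$ that is $G$-conjugate to $L$. Consequently, $T(H)_\fP\ne0$ if and only if $H$ contains a conjugate of $L$, and the supports of $\fP$ are conjugate.
\end{prop}

\begin{proof}
Choose $J\le H$ minimal such that $\fQ$ is the preimage of a prime $\fq\subset T(J)$. Then $\fq$ contains none of the kernels of the restrictions to proper subgroups of $J$. Being prime, it does not contain their intersection. So there is a cuspidal element $a\in T(J)\setminus\fq$. Let $f\in T(G)[t]$ be as in Lemma~\ref{charpoly}.

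Suppose that $L$ contains no conjugate of $J$. Then the lower coefficients of $f$ restrict to zero on $L$, so they lie in $\fP$. This forces $a^n\in\fq$, a contradiction. Hence ${}^gJ\le L$ for some $g$. Since $\fP$ comes from ${}^gJ$, minimality gives ${}^gJ=L$.

Finally, $T(H)_\fP$ is integral over the local ring $T(G)_\fP$. Its maximal ideals therefore correspond to the primes of $T(H)$ over $\fP$, and the remaining claims follow.
\end{proof}

\section{Idempotent splittings of Tambara functors}\label{sec algebra}

After fixing notation in \S\ref{sub ITF}, we determine the norms on the summands of a Tambara functor in \S\ref{sub summands}. The two directions of Theorem~\ref{thm C} occupy \S\ref{sub rigid} and \S\ref{sub necessity}.

\subsection{Incomplete Tambara functors}\label{sub ITF}
Given an indexing system $\cI$, write $K\to H$ if $H/K$ is admissible. Indexing systems correspond in this way to the partial orders on subgroups that refine inclusion, are invariant under conjugation, and satisfy $K\cap J\to J$ whenever $K\to H$ and $J\le H$; see \cite{Rubin}. In particular, the subgroups $M$ with $M\to J$ are closed under intersection. For any $L\le G$, condition (c) of Theorem~\ref{thm B} visibly defines such an order, and hence an indexing system $\cI_L$.

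An $\cI$-Tambara functor \cite{BH18} has norms $N_K^H$ for $K\to H$, and these satisfy \eqref{dcf}. For $s\in T(G)$ put $n_K^H(s)=N_K^H(s|_K)$. Then
\begin{equation}\label{dcf2}
n_K^H(s)|_J=\prod_{JhK\in J\backslash H/K}n^J_{J\cap{}^hK}(s).
\end{equation}

Let $S\subseteq T(G)$ be multiplicatively closed, and let $S^{-1}T$ be the levelwise localization. We say that $N_K^H$ \emph{descends} if it induces a map of multiplicative monoids $S^{-1}T(K)\to S^{-1}T(H)$. By the universal property of localization of monoids, this happens exactly when $n_K^H(s)$ is a unit in $S^{-1}T(H)$ for all $s\in S$.

For $S=\{1,e\}$ with $e$ idempotent, the condition reads $e|_H\le n_K^H(e)$. If it holds for all admissible orbits of an indexing system $\cI'\subseteq\cI$, then $T\to T[e^{-1}]$ is a localization of $\cI'$-Tambara functors \cite[Thm.~5.25]{BH18}.

\begin{lemma}\label{obstruction}
If $N_K^H$ descends, $J\le H$ and $S^{-1}T(J)\neq0$, then $S^{-1}T(J\cap K)\ne0$.
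\end{lemma}

\begin{proof}
Otherwise $s|_{J\cap K}=0$ for some $s\in S$. Then \eqref{dcf2} gives $n_K^H(s)|_J=0$, which is not a unit of $S^{-1}T(J)$.
\end{proof}

\subsection{Multiplicativity of the idempotent summands}\label{sub summands}

\begin{thm}\label{alg main}
Let $T$ be a Tambara functor. Let $S$ be either $\{1,e\}$ for a primitive idempotent $e\in T(G)$, or the complement of a prime $\fP\subset T(G)$. Let $L$ be a support of $e$ or $\fP$. Then $N_K^H$ descends to $S^{-1}T$ if and only if $H/K$ is admissible for $\cI_L$.
\end{thm}

\begin{proof}
By Propositions~\ref{support} and~\ref{prime support}, $S^{-1}T(J)\ne0$ exactly when $J$ contains a conjugate of $L$. Applying Lemma~\ref{obstruction} to the conjugates of $L$ in $H$ proves necessity.

Conversely, let $H/K$ be admissible for $\cI_L$. Every $G$-conjugate $J\le H$ of $L$ then lies in all $H$-conjugates of $K$. For these $J$, formula \eqref{dcf2} becomes
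\begin{equation}\label{power}
n_K^H(s)|_J=(s|_J)^{[H:K]}.
\end{equation}

In the idempotent case, suppose that $d=e|_H\cdot(1-n_K^H(e))$ is non-zero. Choose $J\le H$ minimal with $d|_J\ne0$. Then $d|_J$ is a cuspidal idempotent below $e|_J$, so $J$ is conjugate to $L$ by Proposition~\ref{support}(ii). Now \eqref{power} gives $d|_J=0$, a contradiction. Hence $e|_H\le n_K^H(e)$.

In the prime case, let $s\notin\fP$. Every maximal ideal of $T(H)_\fP$ is given by a prime $\fQ\subset T(H)$ over $\fP$. By Proposition~\ref{prime support}, $\fQ$ is the preimage of a prime $\fq\subset T(J)$ with $J\le H$ conjugate to $L$. Since $s|_J\notin\fq$, \eqref{power} shows that $n_K^H(s)\notin\fQ$. So $n_K^H(s)$ is a unit in $T(H)_\fP$.
\end{proof}

\subsection{Rigid indexing systems}\label{sub rigid}
Fix an indexing system $\cI$. Write $J^\infty$ for the last term of the derived series of $J$. The two groups of a step have the same $J^\infty$.

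\begin{definition}\label{R1R2}
A non-empty, conjugation-invariant set $\Sigma$ of subgroups is \emph{linked} if any two of its members can be joined within $\Sigma$ by conjugations and non-admissible steps, traversed in either direction. Consider the following conditions on $\cI$.
\begin{enumerate}
\item[(R1)] If $K\to H$ with $K\supseteq H^\infty$, and $H\lhd H'$ is a step, then $K=K'\cap H$ for some $K'\to H'$.
\item[(R2)] If $\Sigma$ is linked, $J\in\Sigma$, and $M\to J$ contains every minimal member of $\Sigma$ that lies in $J$, then $M=J$.
\end{enumerate}
\end{definition}

\begin{prop}\label{sufficient}
If $\cI$ satisfies \textup{(R1)} and \textup{(R2)}, then it is rigid.
\end{prop}

\begin{proof}
Let $e$ be a primitive idempotent of an $\cI$-Tambara functor $T$, and put $D=D(e)$. By Theorem~\ref{green dress}, $D$ has no non-empty proper stable subset. For $x=(J,\fp)\in D$ define
\[ E(x)=\{M : M\to J,\ n_M^J(e)\notin\fp\}. \]
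This set is equivariant in $x$. It is also locally constant, because $n_M^J(e)$ is idempotent.

Consider an edge from $x=(J,\fp)$ to $x'=(J',\fp')$ in $D$, and let $M\to J'$. The factors of $n_M^{J'}(e)|_J$ in \eqref{dcf2} are $J'$-conjugates of $n^J_{M\cap J}(e)$. By \eqref{inertia} they are all congruent modulo $\fp$. Hence
\begin{equation}\label{edge rule}
M\in E(x')\iff M\cap J\in E(x).
\end{equation}

\emph{Step 1. For $x=(J,\fp)\in D$, every $M\in E(x)$ contains $J^\infty$.}
The points of $D$ for which $J^\infty$ lies in a given conjugacy class form a stable set. So this class is constant on $D$. If $M\in E(x)$, then $e|_M\ne0$, and by Lemma~\ref{detect} there is a point $(J_0,\fp_0)\in D$ with $J_0\le M$. The groups $J_0^\infty\le J^\infty$ are conjugate, hence equal.

\emph{Step 2. For every $x=(J,\fp)\in D$ there is $\lambda(x)\to J$ such that $E(x)$ consists of all $M\to J$ containing $\lambda(x)$.}
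Let $D'\subseteq D$ be the set of points with this property. It is open, closed and invariant. If $L$ is a support of $e$, Lemma~\ref{detect} gives a point $x=(L,\fp)\in D$, and $E(x)=\{L\}$. So $D'$ is non-empty. It remains to consider an edge $(x,x')$ as above.

Suppose that $x\in D'$, with $\lambda=\lambda(x)$. By \eqref{edge rule}, $E(x')$ consists of all $M\to J'$ containing $\lambda$. The intersection $\lambda'$ of these subgroups is one of them, so $x'\in D'$ with $\lambda(x')=\lambda'$.

Suppose instead that $x'\in D'$, with $\lambda'=\lambda(x')$. Put $\lambda=\lambda'\cap J$, which lies in $E(x)$. Let $M\to J$ either lie in $E(x)$ or contain $\lambda$. In both cases $M\supseteq J^\infty$ by Step~1, so (R1) gives $M'\to J'$ with $M=M'\cap J$. We now apply \eqref{edge rule} repeatedly.
\begin{itemize}
\item If $M\in E(x)$, then $M'\in E(x')$. So $M'\supseteq\lambda'$ and $M\supseteq\lambda$.
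\item If $M\supseteq\lambda$, then $(M'\cap\lambda')\cap J=\lambda$, so $M'\cap\lambda'\in E(x')$. Hence $M'\supseteq\lambda'$, so $M'\in E(x')$ and $M\in E(x)$.
\end{itemize}
Thus $x\in D'$ with $\lambda(x)=\lambda$. Therefore $D'$ is stable, and $D'=D$.

\emph{Step 3. The set $\Sigma=\{\lambda(x):x\in D\}$ is linked, and its minimal members are the supports of $e$.}
Along an edge we have just seen that $\lambda=\lambda'\cap J$, and that $\lambda'$ is the least $M\to J'$ containing $\lambda$. So either $\lambda=\lambda'$, or $\lambda\lhd\lambda'$ is a step. That step is not admissible, since otherwise $\lambda\to J'$. It follows that the preimage in $D$ of each maximal linked subset of $\Sigma$ is stable, so $\Sigma$ is linked.

Every support of $e$ lies in $\Sigma$, by the start of Step~2. Every $\lambda\in\Sigma$ has $e|_\lambda\ne0$, and so contains a support. This proves the second claim.

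\emph{Step 4.} Let $K\to H$, and suppose that $K$ contains all supports of $e$ that lie in $H$. The same then holds for ${}^hK$, for each $h\in H$. Let $x=(J,\fp)\in D$ with $J\le H$. Condition (R2), applied to $\lambda(x)\cap{}^hK\to\lambda(x)$, gives $\lambda(x)\le{}^hK$. So $J\cap{}^hK\in E(x)$ for all $h\in H$, and $n_K^H(e)|_J\notin\fp$ by \eqref{dcf2}. Lemma~\ref{detect} now shows that $e|_H\cdot(1-n_K^H(e))=0$, so $N_K^H$ descends.
\end{proof}

An indexing system is \emph{disk-like} if for every $K\to H$ there is $K'\to G$ with $K=K'\cap H$; see \cite{Rubin,DHK}. An orbit is admissible for the little disks operad of a universe $U$ exactly when it embeds equivariantly in $U$ \cite[\S4]{BH15}. The indexing system of this operad is therefore disk-like.

\begin{lemma}\label{disk}
A disk-like indexing system satisfies \textup{(R1)} and \textup{(R2)}. If $G$ is nilpotent, then \textup{(R1)} implies that $\cI$ is disk-like.
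\end{lemma}

\begin{proof}
Let $\cI$ be disk-like. Condition (R1) is immediate. Let $\bar J$ denote the least $K\to G$ containing $J$. For $M\le J$ we have $M\to J$ if and only if $M=J\cap\bar M$. For a non-admissible step $J\lhd J'$ this forces $J'\cap\bar J=J'$, and so $\bar J=\bar{J'}$. Thus $|\bar J|$ is constant on a linked set $\Sigma$. If $L\le M\to J$ with $L,J\in\Sigma$, then $\bar L=\bar M=\bar J$, and hence $M=J$. This proves (R2).

In a nilpotent group, every subgroup $H$ has $H^\infty=1$ and is joined to $G$ by an ascending chain of steps. Apply (R1) along this chain.
\end{proof}

\subsection{Necessity of the conditions}\label{sub necessity}
We build examples by imposing congruences on marks. For $J\le G$ and a finite $G$-set $Y$, marks identify $A(G/J\times Y)\otimes\Q$ with the ring of $J$-invariant rational-valued functions $a(M,y)$, where $M\le J$ and $y\in Y^M$. For $f\colon Y\to Z$, the structure maps of this Tambara functor are given by the usual formulas (compare \cite{CCMQSV}):
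\begin{gather*}
(f^*b)(M,y)=b(M,f(y)),\qquad (\tr_fa)(M,z)=\sum_{y\in f^{-1}(z)^M}a(M,y),\\
(N_fa)(M,z)=\prod_{[y]\in M\backslash f^{-1}(z)}a(M_y,y).
\end{gather*}
These formulas preserve integer-valued functions. If $f$ is admissible and $M\to J$, then $M_y\to M\to J$. Hence the integer-valued $J$-invariant functions, defined only on the pairs $(M,y)$ with $M\to J$, form an $\cI$-Tambara functor $\Omega_J$.

Let $J_0,\dots,J_n$ be a sequence of subgroups in which any two consecutive terms form a step, in one direction or the other. Define $T(Y)\subseteq\prod_i\Omega_{J_i}(Y)$ by requiring, whenever $|i-j|=1$ and $J_i\lhd J_j$ has index $p$, that
\begin{align}
a_i({}^hM,hy)&\equiv a_i(M,y)\pmod p &&\text{for } M\to J_i,\ y\in Y^M,\ h\in J_j,\label{cong1}\\
a_j(M,y)&\equiv a_i(M\cap J_i,y)\pmod p &&\text{for } M\to J_j,\ y\in Y^M.\label{cong2}
\end{align}

\begin{lemma}
$T$ is an $\cI$-Tambara functor.
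\end{lemma}

\begin{proof}
The congruences define subrings and are preserved by restrictions. Transfers and admissible norms preserve \eqref{cong1}, since their formulas are equivariant. If $M\le J_i$, they preserve \eqref{cong2} term by term.

Otherwise, $M_0=M\cap J_i$ has index $p$ in $M$. For the transfer, $M/M_0$ acts on $f^{-1}(z)^{M_0}$, and by \eqref{cong1} each free orbit contributes $0$ modulo $p$ to $(\tr_fa_i)(M_0,z)$. By \eqref{cong2}, the fixed points contribute $(\tr_fa_j)(M,z)$ modulo $p$.

For the norm, the $M$-orbit of $y\in f^{-1}(z)$ consists of one or $p$ orbits of $M_0$. Each of them contributes to $(N_fa_i)(M_0,z)$ a factor congruent to $a_i(M_y\cap J_i,y)\equiv a_j(M_y,y)$. Fermat's little theorem finishes the proof.
\end{proof}

An idempotent of $T(G)$ is a $\{0,1\}$-valued function on the pairs $(i,M)$ with $M\to J_i$, and for such a function the congruences are equalities. So the primitive idempotents are the indicator functions of the classes of an equivalence relation. It is generated by $J_i$-conjugation on the pairs $(i,M)$ and, for each step $J_i\lhd J_j$ of the sequence, by
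\[ (i,M)\sim(i,{}^hM)\quad(h\in J_j),\qquad (j,M)\sim(i,M\cap J_i). \]
All the pairs $(i,J_i)$ lie in one class $\cC$. Let $e$ be its indicator function. The formulas above show:
\begin{enumerate}[(A)]
\item $e|_H\neq0$ if and only if $H$ contains a conjugate of $M$ for some $(i,M)\in\cC$.
\item If $K\to J_0$ and $(0,K)\notin\cC$, then $N_K^{J_0}$ does not descend to $T[e^{-1}]$.
\end{enumerate}
For (B), evaluate the zeroth components of $e|_{J_0}$ and $n_K^{J_0}(e)$ at $M=J_0$ and the identity coset. The values are $1$ and $0$.

\begin{prop}\label{necessary}
A rigid indexing system satisfies \textup{(R1)} and \textup{(R2)}.
\end{prop}

\begin{proof}
Suppose that (R1) fails for $K\to H\lhd H'$; in particular $K\neq H$. Take the sequence that begins with $H,H',H$ and then descends by steps to $H^\infty$. No $H'$-conjugate of $K$ has the form $M\cap H$ with $M\to H'$. So the class of $(0,K)$ is $\{(0,{}^hK):h\in H'\}$, which is not $\cC$. By (B), $N_K^H$ does not descend.

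On the other hand, every $(i,M)\in\cC$ has $M^\infty=H^\infty$, and $(n,H^\infty)\in\cC$. By (A), the supports of $e$ are the conjugates of $H^\infty$. The only one contained in $H$ is $H^\infty$, which lies in $K$. So $\cI$ is not rigid.

Suppose that (R2) fails for $\Sigma$ and $M\to J$. Choose a sequence in $\Sigma$ that starts at $J_0=J$, uses only non-admissible steps, and meets every conjugacy class in $\Sigma$. This is possible because a conjugation in a chain can be removed by conjugating the rest of the chain. If $J_i\lhd J_j$ is not admissible, the only $M'\to J_j$ containing $J_i$ is $J_j$. Hence $\cC$ consists of just the pairs $(i,J_i)$.

By (A), the supports of $e$ are the minimal members of $\Sigma$, so $M$ contains all supports lying in $J$. By (B), $N_M^J$ does not descend. Again $\cI$ is not rigid.
\end{proof}

Propositions~\ref{sufficient} and~\ref{necessary} and Lemma~\ref{disk} together prove Theorem~\ref{thm C}.

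\begin{example}
Let the only non-trivial admissible orbits be the free orbits of the subgroups of order $2$. For $G=C_4$ this indexing system violates (R1), so it is not rigid. For $G=\Sigma_3$ it is not disk-like. It is nevertheless rigid, because the subgroups of order $2$ are self-normalizing and their only step $1\lhd C_2$ is admissible.
\end{example}

\begin{rem}\label{nonprimitive}
Primitivity is essential in Theorem~\ref{thm B}. Consider the $G$-$E_\infty$ ring spectrum $R=\prod_{J\le G}F(G/J_+,\sphere_\Q)$, for which $\upi_0R=\prod_JA(G/J\times-)\otimes\Q$. Given any $\cI$, let $e\in\pi_0^GR$ have mark $1$ at $M$ in the factor $J$ if $M\to J$, and mark $0$ otherwise. The admissible norms descend, as in the construction of $\Omega_J$. Conversely, if $N_K^H$ descends, evaluation at $M=J=H$ gives $K\to H$. So exactly the norms of $\cI$ descend to $\upi_0R[e^{-1}]$.
\end{rem}

\section{Idempotent splittings of equivariant ring spectra}\label{sec homotopy}

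We lift the algebraic results to spectra. The preservation theorem used in \cite{B1,B2} inverts classes coming from the sphere, so we first prove a version for arbitrary classes.

\subsection{Preliminaries}
We work with orthogonal $G$-spectra, and all constructions are derived. As in \cite{B1,B2}, $N_\infty$ operads $\cO$ are taken to be $\Sigma$-cofibrant, meaning that $\cO(n)$ has the homotopy type of a $(G\times\Sigma_n)$-CW complex. Every indexing system is realized by such an operad \cite{GW}.

A $G$-$E_\infty$ ring spectrum is equivalent to a strictly commutative one, and so is an algebra over every $N_\infty$ operad \cite{BH15}. If $\cO$ has indexing system $\cI$, then $\upi_0$ of an $\cO$-algebra is an $\cI$-Tambara functor \cite[Thm.~4.14]{BH18}. Restriction along the fixed point operad $\cO^G\subseteq\cO$ gives every $\cO$-algebra an underlying $E_\infty$-algebra. We recall the proof of a standard fact.

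\begin{lemma}\label{pushouts}
The forgetful functor from $\cO$-algebras to $E_\infty$-algebras, in $G$-spectra or in $G$-spaces, preserves homotopy pushouts.
\end{lemma}

\begin{proof}
It preserves the initial object and geometric realizations. A homotopy pushout is the realization of a bar construction made of finite coproducts, and every algebra is a realization of free ones. So it suffices to treat the coproduct of two free algebras.

There the comparison map is induced by the maps $\cO(m)\times\cO(n)\to\cO(m+n)$ given by composition with a point of $\cO(2)^G$. A disjoint union of two $H$-sets is admissible exactly when both are. Hence source and target are universal spaces for the same family of subgroups of $G\times\Sigma_m\times\Sigma_n$, and these maps are equivariant homotopy equivalences.
\end{proof}

For commutative ring spectra the following criterion is due to Hill and Hopkins \cite{HH}. For classes coming from the sphere, see \cite{B1,GW,MSZ}.

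\begin{prop}\label{preservation}
Let $R$ be an $\cO$-algebra and $S\subseteq\pi_0^GR$ a multiplicatively closed set. Suppose that every admissible norm of $\upi_0R$ descends to $S^{-1}\upi_0R$. Then $R\to S^{-1}R$ is realized by a map of $\cO$-algebras, which is initial among the maps of $\cO$-algebras out of $R$ that invert $S$.
\end{prop}

\begin{proof}
Let $F=\coprod_n\cO(n)\times_{\Sigma_n}S^{\times n}$ be the free $\cO$-algebra in $G$-spaces on the set $S$, with trivial action on $S$. The monoid $\pi_0(F^H)$ is generated by the classes of pairs $(H/K,s)$ with $H/K$ admissible and $s\in S$. Representatives of the elements of $S$ give a map of $\cO$-algebras $\Sigma^\infty_+F\to R$. By the construction of the norms, it sends $(H/K,s)$ to $n_K^H(s)$.

Let $F'=\Omega(*\sqcup_F*)$, formed in $\cO$-algebras in $G$-spaces. By Lemma~\ref{pushouts}, the pushout $*\sqcup_F*$ is the bar construction of $F$. So the canonical map $F\to F'$ induces the group completion $F^H\to\Omega B(F^H)$ on $H$-fixed points.

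Let $R'$ be the homotopy pushout of the $\cO$-algebras $R\leftarrow\Sigma^\infty_+F\to\Sigma^\infty_+F'$. By the same lemma, its underlying $E_\infty$-algebra is the relative smash product. The geometric fixed point functor $\Phi^H$ is symmetric monoidal, preserves colimits, and sends $\Sigma^\infty_+X$ to $\Sigma^\infty_+X^H$. The group completion theorem \cite{MS} therefore gives
\[ \Phi^HR'\simeq\Phi^HR\wedge_{\Sigma^\infty_+F^H}\Sigma^\infty_+\Omega B(F^H)\simeq(\Phi^HR)\bigl[n_K^H(s)^{-1} : K\to H,\ s\in S\bigr]. \]
The inverted elements include the image of $S$, and by hypothesis they are all units once $S$ is inverted. So $\Phi^HR'\simeq S^{-1}\Phi^HR$.

The elements of $S$ are invertible in $\pi_0(F'^G)$, hence in $\pi_0^GR'$. The resulting map $S^{-1}R\to R'$ is an equivalence on all geometric fixed points, and so is an equivalence.

Finally, for any $\cO$-algebra $B$ under $R$, Lemma~\ref{pushouts} identifies $B\to B\sqcup_RR'$ with $B\to S^{-1}B$. In particular $R'\sqcup_RR'\simeq R'$. So the space of maps $R'\to B$ under $R$ is empty or contractible, and it is non-empty exactly when $S$ is invertible in $B$.
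\end{proof}

\subsection{Multiplicativity of the idempotent summands}
In Theorem~\ref{thm B}(a), descending means that there is a map $\bigwedge_{H/K}\Res^G_KR'\to\Res^G_HR'$ that is compatible up to homotopy with the norm map of $R$.

\begin{proof}[Proof of Theorem~\ref{thm B}]
Theorem~\ref{alg main} gives (b)$\Leftrightarrow$(c). Together with Proposition~\ref{preservation}, it shows that $R\to R'$ is a localization of $\cO$-algebras whenever the indexing system of $\cO$ is contained in $\cI_L$. Taking for $\cO$ an operad that realizes $\cI_L$ gives (c)$\Rightarrow$(a).

Now suppose that (c) fails, and let $J\le H$ be a conjugate of $L$ not contained in $K$. Then $\pi_0^JR'\neq0$, while $\pi_0^{J\cap K}R'=0$. Since $R'$ is a ring spectrum, its restriction to $J\cap K$ is contractible. The restriction of $\bigwedge_{H/K}\Res^G_KR'$ to $J$ has $\bigwedge_{J/(J\cap K)}\Res^G_{J\cap K}R'$ as a smash factor, so it is contractible as well. If (a) held, the unit of $\pi_0^JR'$ would factor through this spectrum, which is impossible.

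Similarly, suppose that $R'$ had any algebra structure over an operad for which $H/K$ is admissible. There would be a norm $\pi_0^{J\cap K}R'\to\pi_0^JR'$ from the zero ring to a non-zero ring, preserving both $0$ and $1$. This is absurd.
\end{proof}

In the same way, Lemma~\ref{obstruction}, Theorem~\ref{thm C} and Proposition~\ref{preservation} give:

\begin{cor}\label{htpy incomplete}
Let $R$ be an algebra over an $N_\infty$ operad $\cO$ with rigid indexing system, for instance a little disks operad. Let $e\in\pi_0^GR$ be a primitive idempotent, and let $\cO'\to\cO$ be a map of $N_\infty$ operads. Then $R[e^{-1}]$ is an $\cO'$-algebra under $R$ if and only if the indexing system of $\cO'$ is contained in $\cI_L$ for every support $L$ of $e$. \qed
\end{cor}

\begin{example}\label{ex KX}
Let $K_G$ be $KU_G$ or $KO_G$, let $X$ be a finite $G$-CW complex, and put $R=F(X_+,(K_G)_{(P)})$. The set of idempotents in $\pi_0$ of an $E_\infty$ ring $B$ is equivalent to the space of $E_\infty$-maps $\sphere\times\sphere\to B$, so its formation commutes with limits. Hence an idempotent of $\pi_0^LR$ is a compatible family of idempotents of the rings $\pi_0^M(K_G)_{(P)}$, indexed by the subgroups $M\le L$ and the components of $X^M$. It is cuspidal exactly when the members with $M<L$ vanish.

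By Example~\ref{ex RU} and Theorem~\ref{thm A}, the blocks of $R$ correspond to the $G$-orbits of pairs $(C,\xi)$, where $C$ is cyclic of order prime to $P$ and $\xi\in\pi_0(X^C)$. By Theorem~\ref{thm B}, the block of $(C,\xi)$ has exactly the norms of $\cI_C$. The case where $X$ is a point is that of \cite{B2}.
\end{example}

\subsection{Multiplicativity of the idempotent splitting}
Combining Theorems~\ref{thm A} and~\ref{thm B} describes the structure preserved by the whole block decomposition.

\begin{cor}
Let $R$ be a $G$-$E_\infty$ ring spectrum such that $\pi_0^GR$ has finitely many idempotents. The splitting
\[ R\simeq\prod_{e\ \mathrm{primitive}}R[e^{-1}] \]
is an equivalence of $\cO$-algebras if and only if the indexing system of $\cO$ is contained in $\cI_L$ for every $L\le G$ such that $\pi_0^LR$ has a non-zero cuspidal idempotent.
\end{cor}

\begin{proof}
If $c\in\pi_0^LR$ is a non-zero cuspidal idempotent, then $c\cdot e|_L\ne0$ for some primitive $e$, and $L$ is a support of $e$ by Proposition~\ref{support}. Conversely, if $L$ is a support of $e$, then $e|_L$ is cuspidal. Now apply Theorem~\ref{thm B} to each factor.
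\end{proof}

\end{document}
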